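\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\bigskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\To}{{\mathbb T}^3}
\newcommand{\Ob}{{\mathcal O}_\bot}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\ff}{{\mathsf f}}

\title{Validity of the diffusive corrections in a continuum model of self-propelled particles with alignment interaction}
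\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degond \& Yang formally derived diffusive corrections to the hydrodynamic limit of the three-dimensional kinetic Vicsek model. We prove that, for a constant alignment frequency, the corrected model is well posed uniformly in the scale ratio $\eps$ and approximates the kinetic density and mean direction with an error $O(\eps^2)$ outside an initial layer. This holds for every noise level, for local and nonlocal interactions, for arbitrary smooth data with non-vanishing flux, and as long as the inviscid solution is smooth. The main step is to show that the aligned equilibria are linearly stable at all wave numbers. We also give a smooth positive angle-dependent frequency for which the corrected model is linearly ill posed and the hydrodynamic limit itself fails.
\end{abstract}

\section{Introduction}

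This paper continues the study of continuum descriptions of the Vicsek model \cite{Vicsek}, in which particles of unit speed align with their neighbours in the presence of noise. Degond and Motsch \cite{DM} found the hydrodynamic limit of a kinetic version of this model by means of Generalized Collision Invariants (GCI). Degond and Yang \cite{DY} computed the next term of the Chapman-Enskog expansion. Their theorem, which is formal, states that the resulting system is a second order approximation of the kinetic model. They determined the sign of one diffusion coefficient and left well-posedness as an open question.

Local existence for the leading order model is proved in Ref.~\cite{DLMP}. The closest convergence results are those of Jiang, Xiong and Zhang \cite{JXZ} and, with a surrounding fluid, of Jiang, Luo and Zhang \cite{JLZ} (we refer to the arXiv versions). They concern the leading order, a constant alignment frequency and prepared data. They are stated in the class of kinetic solutions whose flux equals that of the limit. This restriction makes the collision operator linear, and general solutions do not satisfy it.

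Without it, one has to know whether the feedback through the mean direction can destabilize an aligned state. Since the kinetic model has no known entropy in the space-inhomogeneous case, this does not follow from general principles. Convergence to equilibrium is known for the space-homogeneous problem \cite{FKM}. For inhomogeneous variants with a non-normalized force, Refs.~\cite{BF,GH,MSW} treat the isotropic state, the vicinity of the phase transition, or regimes dominated by transport. We know of no earlier result covering aligned states at all noise levels and wave numbers.

The goal of this paper is to prove this stability for a constant alignment frequency, to deduce a rigorous version of the theorem of Ref.~\cite{DY}, and to show that no such version holds for general frequencies. The scheme of a truncated expansion followed by a remainder estimate is that of Caflisch \cite{Caflisch}. The entropy is replaced by a pseudo-differential symmetrizer.

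\section{Position of the problem and main results}

For $x\in\To=({\mathbb R}/2\pi{\mathbb Z})^3$ and $\omega\in\Sp$, we consider
\begin{gather}
\partial_t f+\omega\cdot\nabla f=\frac1\eps Q_\eps(f),\qquad
Q_\eps(f)=\Delta_\omega f-\nabla_\omega\cdot\big(F(K_\eps*j_f)f\big),\label{kin}\\
F(J)=\nu\Big(\omega\cdot\frac J{|J|}\Big)(\mathrm{Id}-\omega\otimes\omega)\frac J{|J|},\qquad
K_\eps*j(x)=\int_{{\mathbb R}^3} j(x-\eps z)\,K(dz).\nonumber
\end{gather}
Here $\rho_f=\int f\,d\omega$, $j_f=\int\omega f\,d\omega$ and $\Omega_f=j_f/|j_f|$. The frequency $\nu$ is smooth and positive. The kernel $K$ is a rotation-invariant probability measure with finite moments of all orders; the Dirac mass is allowed. Thus
$$\hat K(k)\in[-1,1],\qquad \hat K(k)=1-\cK|k|^2+O(|k|^4),\qquad \cK=\frac16\int|z|^2K(dz).$$
The noise intensity $d$ of Ref.~\cite{DY} has been set to $1$. The general case reduces to this one by dividing $\nu$ and $\eps$ by $d$ and dilating $K$.

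On smooth functions with non-vanishing flux, $Q_\eps=Q+\eps^2Q_2+O(\eps^4)$, where
$$Q(f)=L_{\Omega_f}f,\qquad L_\Omega f=\nabla_\omega\cdot\big(M_\Omega\nabla_\omega(f/M_\Omega)\big),$$
and $M_\Omega$ is the probability density proportional to $\exp\int_0^{\omega\cdot\Omega}\nu$. Let $\Ob=\mathrm{Id}-\Omega\otimes\Omega$. The GCI are spanned by $1$ and the components of $h(\omega\cdot\Omega)\Ob\omega$, where $L_\Omega(M_\Omega h\Ob\omega)=-M_\Omega\Ob\omega$. By Lemma 3.7 of Ref.~\cite{DY}, the equation $L_\Omega\varphi=\chi$ has a solution in
$$\Phi_\Omega=\{\varphi\,:\,\rho_\varphi=0,\ \Ob j_\varphi=0\}$$
if and only if $\chi$ is orthogonal to the GCI, and this solution is unique.

The corrected model is
\begin{equation}\label{CE}
\begin{gathered}
\partial_t\rho+\nabla\cdot(c_1\rho\Omega)=\eps R_1,\\
\rho\big(\partial_t\Omega+c_2(\Omega\cdot\nabla)\Omega\big)+c_3\Ob\nabla\rho=\eps R_2,\qquad|\Omega|=1.
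\end{gathered}
\end{equation}
For $\eps=0$ we call it the inviscid model, and $\partial_t^0$ denotes the time derivative computed from the inviscid model. The constants $c_i$ are those for which
\begin{equation}\label{defG}
L_\Omega G=(\partial_t^0+\omega\cdot\nabla)(\rho M_\Omega)
\end{equation}
has a solution $G=G[\rho,\Omega]\in\Phi_\Omega$. The scalar $R_1$ and the vector $R_2\perp\Omega$ are determined by the condition that
\begin{equation}\label{defR}
L_\Omega G_2=(\partial_t^0+\omega\cdot\nabla)G-Q_2(\rho M_\Omega)+M_\Omega(R_1+\nu\,\omega\cdot R_2)
\end{equation}
has a solution $G_2\in\Phi_\Omega$. These are the defining relations of section 4.1 of Ref.~\cite{DY}. It is shown there that
\begin{equation}\label{R1}
R_1=\nabla\cdot\big((\beta\,\Omega\cdot\nabla\rho+\gamma\rho\,\nabla\cdot\Omega)\,\Omega\big)
\end{equation}
with constants $\beta>0$ and $\gamma$. By construction, $R_2/\rho$ is linear in the second derivatives of $(\ln\rho,\Omega)$ plus a quadratic form in the first derivatives, with coefficients depending smoothly on $\Omega$.

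We use (\ref{defR}) rather than the table of coefficients of $R_2$ in the arXiv version of Ref.~\cite{DY}, some entries of which need correction. For instance, in the term called $S_1^3$ there, $\Ob\nabla\cdot(X\otimes\Omega)$ with $X=(\Omega\cdot\nabla)\Omega$ equals $(X\cdot\nabla)\Omega$ and not $\Ob(\Omega\cdot\nabla)X$.

\medskip\noindent
{\bf Notation convention:} $C$ and $c$ are positive constants independent of $\eps$. We set
$$\|f\|_\eps^2=\sum_{|\alpha|\le2}\|(\eps\partial_x)^\alpha f\|_{L^2(\To\times\Sp)}^2.$$
A solution of (\ref{kin}) is an element of $C([0,T];H^2_xL^2_\omega)\cap L^2(0,T;H^2_xH^1_\omega)$ for which $K_\eps*j_f$ does not vanish.

\begin{theorem}\label{main}
Let $\nu=\kappa$ be any positive constant. Let $f_{in}\ge0$ and $f_{in}^1$ be smooth on $\To\times\Sp$, with $j_{f_{in}}$ nowhere zero. These data determine smooth fields $\rho_0>0$, $\Omega_0\in\Sp$, $\rho_1$ and $\Omega_1\perp\Omega_0$ (see Lemma \ref{layer}) with the following property. Let $[0,T]$ be any interval on which the inviscid model has a smooth solution with data $(\rho_0,\Omega_0)$, and let $C_0>0$. Then, for $\eps$ small enough:

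\noindent
(i) Model (\ref{CE}) with data $\big(\rho_0+\eps\rho_1,(\Omega_0+\eps\Omega_1)/|\Omega_0+\eps\Omega_1|\big)$ has a unique smooth solution $(\rho^\eps,\Omega^\eps)$ on $[0,T]$. The functions $\ln\rho^\eps$, $\Omega^\eps$ and all their derivatives are bounded uniformly in $\eps$.

\noindent
(ii) For any datum such that $\|f^\eps(0)-f_{in}-\eps f^1_{in}\|_\eps\le C_0\eps^2$, equation (\ref{kin}) has a unique solution on $[0,T]$, and
\begin{multline}\label{estimate}
\|f^\eps-\rho^\eps M_{\Omega^\eps}-\eps G[\rho^\eps,\Omega^\eps]\|_\eps
+\|\rho_{f^\eps}-\rho^\eps\|_{L^2}+\|\Omega_{f^\eps}-\Omega^\eps\|_{L^2}\\
\le C\big(\eps^2+e^{-ct/\eps}\big).
\end{multline}
If $f_{in}=\rho_0M_{\Omega_0}$ and $f^1_{in}=G[\rho_0,\Omega_0]$, then $\rho_1=0$, $\Omega_1=0$ and the exponential term is absent.
\end{theorem}

The formal theorem of Ref.~\cite{DY} allows $\nu$ to depend on the angle. The second result shows that Theorem \ref{main} does not extend to that generality.

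\begin{theorem}\label{counter}
Let $\nu(\mu)=\kappa(1+100\mu^6)$ and let $K$ have a density. If $\kappa>0$ and $\cK$ are small enough, then:

\noindent
(i) The linearization of (\ref{CE}) about $(\rho,\Omega)=(1,e_3)$ has, for every integer $n\neq0$, a solution proportional to $e^{inx_1}$ with growth rate at least $c\,\eps n^2$. It is thus ill posed in all Sobolev spaces, although $\beta>0$.

\noindent
(ii) Along a sequence $\eps\to0$, there are solutions of (\ref{kin}) with smooth positive data such that $\|f^\eps(0)-M_{e_3}\|_{C^n}=O(\eps^n)$ for all $n$, and times $t_\eps=O(\sqrt\eps)$ such that $\|\Omega_{f^\eps}(t_\eps)-e_3\|_{L^2}\ge c$.
\end{theorem}

Section \ref{sec_lin} is devoted to the linearized operator. There we exclude unstable modes, find the signs of the diffusion coefficients and construct the symmetrizer. Theorem \ref{main} is proved in section \ref{sec_CE} and Theorem \ref{counter} in section \ref{sec_counter}.

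\section{Properties of the linearized operator}\label{sec_lin}

\subsection{Preliminaries}

Let $\Omega=e_3$, $M=M_{e_3}$, $\mu=\omega_3$, and let $\phi$ be the azimuthal angle. We write
\begin{gather*}
\av{g}=\int gM\,d\omega,\qquad \|g\|^2=\av{|g|^2},\qquad Ag=-M^{-1}\nabla_\omega\cdot(M\nabla_\omega g),\\
D(g,g')=\av{\nabla_\omega g\cdot\nabla_\omega\bar g'},\qquad \|g\|_D^2=D(g,g).
\end{gather*}
We linearize (\ref{kin}) about $M$, with a perturbation $Mg\,e^{ik\cdot x/\eps}$ and with $\tau=t/\eps$. Since $c_1=\av\mu=\av{\nu\omega_1^2}$, we get $\partial_\tau g+\cB(k,\hat K(k))g=0$, where
\begin{equation}\label{defB}
\cB(k,m)=ik\cdot\omega+A(I-m\Pi),\qquad
\Pi g=\sum_{j=1,2}\frac{\av{g\omega_j}}{\av{\nu\omega_j^2}}\,\nu\omega_j .
\end{equation}
As $A\Pi$ is bounded, $\cB$ is a bounded perturbation of $A$ and has compact resolvent.

Until section \ref{sec_counter}, $\nu=\kappa$ is constant. Then $c_1=\coth\kappa-1/\kappa$ and $c_3=1/\kappa$. We set $s=\av{\omega_1^2}=c_1/\kappa$ and $p_j=\omega_j/\sqrt s$ for $j=1,2$, so that $\Pi$ is the orthogonal projection onto the span of $p_1,p_2$. Let
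\begin{gather*}
W=\{w\in H^1(\Sp):\av w=\av{wp_1}=\av{wp_2}=0\},\\
\|g\|_*=\sup\{|\av{g\bar w}|:w\in W,\ \|w\|_D=1\}.
\end{gather*}
The component of $g$ along $\cos\ell\phi$ and $\sin\ell\phi$ is called its mode $\ell$ and is denoted by $[g]_\ell$. Different modes are orthogonal for $\|\cdot\|$, $\|\cdot\|_D$ and $\|\cdot\|_*$.

Let $p$ be $p_1$ or $p_2$. The associated GCI is $\psi=c_0A^{-1}p$, where $c_0$ is fixed by $\av{p\psi}=1$. It lies in the kernel of $\cB(0,1)^*$ (compare Ref.~\cite{ABCD}). We have $c_2=\av{\mu p\psi}$, and $Ap=(2+\kappa\mu)p$ gives $c_0=2+\kappa c_2$. The defect of symmetry of $\cB(0,1)$ is measured by
$$r=p-\psi\in W,\qquad\delta=\|r\|_D .$$
With $V=\kappa(\mu-c_2)$ we have $Ar=Vp$. Hence $\delta>0$ and
\begin{equation}\label{Dr}
D(\psi,w)=0,\qquad D(p,w)=D(r,w)=\kappa\av{\mu p\bar w}\qquad(w\in W).
\end{equation}
Finally, we set
$$\zeta=[\omega_1p]_2,\qquad q=\|\zeta\|^2/\|\zeta\|_D,\qquad s_0=\av{(\mu-c_1)^2}.$$
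The numbers $c_0,\delta,q$ are the same for $p_1$ and $p_2$. When both are needed, we write $\psi_j,r_j,\zeta_j$.

\subsection{Explicit bounds}

We define
$$\lambda_1=\begin{cases}2+\kappa^2/8,&\kappa\le4,\\ \kappa,&\kappa\ge4,\end{cases}\qquad
\lambda_2=\begin{cases}6+\kappa^2/6,&\kappa\le6,\\ 2\kappa,&\kappa\ge6,\end{cases}\qquad
\lambda=\frac{3\lambda_2+2}4 .$$
Then $\lambda_1\ge\kappa$, $\lambda_2\ge2\kappa$ and
\begin{equation}\label{lambdas}
\max\big(5,\tfrac32\kappa\big)\le\lambda\le\min\big(\tfrac52\lambda_1,\tfrac56\lambda_2\big).
\end{equation}

\begin{lemma}\label{gap}
The ratio $\|g\|_D^2/\|g\|^2$ is at least $\lambda_1$ if $\av g=0$, at least $\lambda_2$ if $g$ has only modes $\ell\ge2$, and at least $\lambda$ if $g\in W$ has mode $1$.
\end{lemma}

\pf
Let ${\mathbb E}_j$ be the mean on $[-1,1]$ for the weight $(1-\mu^2)^je^{\kappa\mu}$. The operator associated with the form ${\mathbb E}_j[(1-\mu^2)|y'|^2]$ is
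$$B_j=-(1-\mu^2)\partial_\mu^2+\big(2(j+1)\mu-\kappa(1-\mu^2)\big)\partial_\mu .$$
On $(1-\mu^2)^{\ell/2}e^{\pm i\ell\phi}y(\mu)$, the operator $A$ acts on $y$ as $A_\ell=B_\ell+\ell(\ell+1)+\ell\kappa\mu$. For $a>1$ and $z=(a+\mu)^{-1}$, a computation gives
$$\frac{A_\ell z^\ell}{z^\ell}=\ell\kappa a+(a^2-1)\big(\ell(\ell+1)z^2-\ell\kappa z\big)\ge\ell\kappa a-\frac{\ell\kappa^2(a^2-1)}{4(\ell+1)}.$$
Testing against the positive first eigenfunction (Barta's argument) shows that the right-hand side is a lower bound of $A_\ell$. We take $a=2(\ell+1)/\kappa$ if this exceeds $1$, and let $a\to1$ otherwise. This gives $A_1\ge\lambda_1$ and $A_2\ge\lambda_2$. Higher modes only increase the term $\ell^2/(1-\mu^2)$ in $D$.

The unitary map $y(\mu)\mapsto e^{-\kappa\mu}y(-\mu)$ transforms $B_1+t\kappa\mu$ into $B_1+(4-t)\kappa\mu$. Therefore $B_1+4\kappa\mu\ge0$ and $B_1+2+3\kappa\mu\ge\lambda_1$. Averaging the latter with $A_1\ge\lambda_1$ gives $B_1+2+2\kappa\mu\ge\lambda_1$. We now apply the identity
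$$(B_jy)'=\big(B_{j+1}+2(j+1)+2\kappa\mu\big)y'$$
to non-constant eigenfunctions. It shows that the spectral gap of $B_0$ is at least $\lambda_1$, and that the gap of $B_1$ is at least $\lambda_2-2$. Finally, on $\{{\mathbb E}_1y=0\}$,
$$A_1=\tfrac34B_1+\tfrac14(B_1+4\kappa\mu)+2\ge\tfrac34(\lambda_2-2)+2=\lambda$$
in the sense of forms.
\epf

If $g$ has mode $1$, then $\|[\omega_1g]_0\|^2\le\frac12\|g\|^2$ and $\|[\omega_1g]_2\|^2\le\frac14\|g\|^2$. By Lemma \ref{gap} and (\ref{lambdas}),
\begin{equation}\label{couple}
\|[\omega_1g]_0\|_*^2\le\frac5{4\lambda}\|g\|^2,\quad
\|[\omega_1g]_2\|_*^2\le\frac5{24\lambda}\|g\|^2,\quad
\|\omega_1g\|_*^2\le\frac{35}{24\lambda}\|g\|^2 .
\end{equation}
The last inequality also holds if $g$ has mode $2$, since $\omega_1g$ then has modes $1$ and $3$.

\begin{lemma}\label{numbers}
For all $\kappa>0$, we have
\begin{gather}
\delta^2\le0.3\,\lambda^2q^2,\qquad\delta^2\le\min\big(\tfrac14,\ 0.034\,\lambda,\ 0.064\,\lambda_1\big),\label{num1}\\
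0\le\kappa(1-c_j)\le0.31\,\lambda\quad(j=1,2),\label{num2}\\
s^2\le s_0\le s\le\tfrac13,\qquad\kappa^2s_0\le1,\qquad\lambda\delta^2\le6\kappa^2s_0 .\label{num3}
\end{gather}
\end{lemma}

\pf
Let $s_1=\|\zeta\|^2=\frac14{\mathbb E}_1(1-\mu^2)$ and $\Lambda=\|\zeta\|_D^2/s_1$, so that $q^2=s_1/\Lambda$. Taking $\zeta=\omega_1\omega_2/\sqrt s$, we find
$$\lambda_2\le\Lambda=2/s_1-4=6+2\kappa\,{\mathbb E}_2\mu .$$
From ${\mathbb E}_2(B_2\mu)=0$ we get $6\,{\mathbb E}_2\mu=\kappa\,{\mathbb E}_2(1-\mu^2)\le\kappa(1-({\mathbb E}_2\mu)^2)$. Hence
$$\Lambda^2\le4(\kappa^2+9)\le2.4\,(\lambda_2-2)^2 .$$
The last inequality is $(\kappa^2-6)^2\ge0$ for $\kappa\le6$, and is clear for $\kappa\ge6$.

Let $\sigma^2=\kappa^2{\mathbb E}_1(\mu-{\mathbb E}_1\mu)^2$. By (\ref{Dr}), $\delta^2\le\sigma\|r\|\le\sigma\delta/\sqrt\lambda$. With the gap of $B_1$, this gives
\begin{equation}\label{sigma}
\lambda\delta^2\le\sigma^2\le\frac{4\kappa^2s_1}{\lambda_2-2}\le\min\Big(6.2\,\kappa^2q^2,\ \frac{8\kappa^2}{(\lambda_2+4)(\lambda_2-2)}\Big).
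\end{equation}
The maximum of $\kappa^2/\lambda^3$ is reached at $\kappa^2=20$ and is less than $0.048$. This proves the first part of (\ref{num1}).

The second bound in (\ref{sigma}) is at most $2\kappa^2/(\kappa^2+1)\le2$. This gives the rest of (\ref{num1}) for $\kappa\ge6$, where $\lambda\ge9.5$. For $t=\kappa^2\le36$ it gives $\delta^2\le8t/P$, with
$$P=(10+t/6)(4+t/6)(5+t/8)\ge200+16.6\,t+0.43\,t^2 .$$
By the arithmetic-geometric inequality, $P\ge35\,t$ and
\begin{align*}
\lambda P&\ge1000+108\,t+4.2\,t^2\ge237\,t,\\
\lambda_1P&\ge400+58.2\,t+2.93\,t^2\ge126\,t\qquad(\kappa\le4).
\end{align*}
For $\kappa\ge4$ we simply have $\frac14\le0.064\lambda_1$. This completes (\ref{num1}).

Next, $c_0=\|\psi\|_D^2=\|p\|_D^2-\delta^2$ and $\|\psi\|^2=1+\|r\|^2$, so that $\lambda_1\le c_0\le2+\kappa$. Thus $0\le\kappa(1-c_2)\le\kappa+2-\lambda_1\le0.31\lambda$. For $\kappa\le4$, the last step is $0.16375\kappa^2-\kappa+1.55\ge0$; for $\kappa\geq4$ it follows from $\lambda\ge7$. Also $0\le\kappa(1-c_1)\le1$. This proves (\ref{num2}).

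Lemma \ref{gap} applied to $\omega_1$ and to $\mu-c_1$ gives $s\le1/(1+\lambda_1)\le\frac13$ and $s_0\le2s/\lambda_1\le s$. Since $s_0=\kappa^{-2}-\sinh^{-2}\kappa$ and $\sinh^2\kappa\ge\kappa^2+\kappa^4/3$, we have $\kappa^{-2}\ge s_0\ge1/(\kappa^2+3)\ge s^2$. Finally, $\lambda\delta^2\le2\kappa^2/(\kappa^2+1)\le6\kappa^2s_0$.
\epf

\subsection{Absence of unstable modes}

\begin{proposition}\label{spectral}
For all $\kappa>0$, $k\ne0$ and $m\in[-1,1]$, every eigenvalue of $\cB(k,m)$ has positive real part.
\end{proposition}

\pf
For $m=0$, no eigenvalue has negative real part. For $|m|\le1$, the eigenvalues with non-positive real part stay in a bounded set and depend continuously on $m$. It is therefore enough to exclude purely imaginary eigenvalues. Suppose that $g\ne0$ solves
$$iSg+A(g-m\Pi g)=0,\qquad S=k\cdot\omega+\mbox{a real constant}.$$
After complex conjugation and a rotation about $e_3$, we may assume $k=(b,0,\kappa a)$ with $a,b\ge0$. We write
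$$S=S_0+b\omega_1,\qquad S_0=S_+-\kappa a(1-\mu),\qquad\Sigma=\max|S_0|,$$
where $S_+$ is a constant. We may also assume that $g$ is even or odd in $\omega_2$.

If $\Pi g=0$, then $\|g\|_D=0$ and $Sg=0$, which is impossible. We can thus normalize $g=\varrho+p+w$, with $\varrho\in{\mathbb C}$, $p\in\{p_1,p_2\}$, $w\in W$, and $\varrho=0$ if $p=p_2$. With $\vartheta=1-m\in[0,2]$, the equation is
\begin{equation}\label{eig}
iSg+A(\vartheta p+w)=0.
\end{equation}
We write $w=u+iv$ with $u,v$ real, and $w'=[w]_1$, $w''=w-w'$. By Lemma \ref{gap} and (\ref{couple}),
\begin{equation}\label{defN}
\|Sr\|_*\le N\delta,\qquad\|S\zeta\|_*\le N\|\zeta\|_D,\qquad\mbox{where }\lambda^2N^2=\Sigma^2+\tfrac{35}{24}b^2 .
\end{equation}

\noindent{\it Step 1: energy identities.}
We test (\ref{eig}) with $g$ and take the real part:
$$\|w\|_D^2+D(u,r)=-\vartheta\big(\|p\|_D^2+D(u,r)\big).$$
This first gives $\|w\|_D\le3\delta$. Since $\|p\|_D^2\ge2$ and $\delta^2\le\frac14$, the right-hand side is then non-positive. Hence $\|w\|_D\le\delta$, and
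\begin{equation}\label{en}
\|w\|_D^2+\tfrac74\vartheta\le-D(u,r)\le\delta\,\|[u]_1\|_D .
\end{equation}
If $w=0$, then $\vartheta=0$ and $Sg=0$. Therefore $w\ne0$, and $w'\ne0$ by (\ref{en}). Also $\|w''\|_D^2\le\delta\|w'\|_D-\|w'\|_D^2\le\delta^2/4$. By (\ref{num1}),
\begin{equation}\label{small}
\|w''\|\le0.127,\qquad\|r\|^2\le0.034,\qquad\|w'\|^2\le0.034 .
\end{equation}
Testing (\ref{eig}) with $r$ and separating real and imaginary parts, we get
\begin{equation}\label{testr}
-D(u,r)=\vartheta\delta^2-\av{Srv},\qquad-D(v,r)=a\delta^2+\av{Sru}.
\end{equation}

\noindent{\it Step 2: we have $\Sigma\le\frac43b$.}
Suppose not, and set
$$\hat a=\lambda a/\Sigma,\qquad\hat b=b/\Sigma<\tfrac34,\qquad\hat S=S_+/\Sigma\in[-1,1].$$
Then $\lambda N\le1.35\,\Sigma$. We first show that
\begin{equation}\label{cone}
\hat a\ge0.3\quad\Longrightarrow\quad\hat a(\hat a-\hat S)\le0.206 .
\end{equation}
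The imaginary part of (\ref{eig}) tested with $w'$ is
$$-aD(u,r)=\re\av{Sw\bar w'}-\vartheta D(v,r).$$
With (\ref{en}), (\ref{testr}) and (\ref{defN}), this gives
$$a\|w\|_D^2+\tfrac74a\vartheta\le\re\av{Sw\bar w'}+\tfrac14\vartheta(a+N).$$
If $\hat a\ge0.3$, then $6a\ge N$ and the terms in $\vartheta$ can be dropped. Using $S_0\le S_+$ and (\ref{couple}), we obtain
$$\lambda a\|w'\|^2+a\|w''\|_D^2\le S_+\|w'\|^2+b\Big(\frac{35}{24\lambda}\Big)^{1/2}\|w'\|\,\|w''\|_D .$$
As $w'\ne0$, this forces $\hat a(\hat a-\hat S)\le\frac{35}{96}\hat b^2$, which proves (\ref{cone}). Since $\hat S\le1$, we have $\hat a\le1.18$ in all cases.

We now test (\ref{eig}) with $\varrho+\psi$. The number $D(\vartheta p+w,\psi)=\vartheta c_0$ is real, so $\re\av{Sg(\bar\varrho+\psi)}=0$. Expanding, we find
\begin{align*}
(1+|\varrho|^2)S_+={}&a\big[\kappa(1-c_1)|\varrho|^2+\kappa(1-c_2)-D(u,r)\big]-a\kappa\re\big(\bar\varrho\av{\mu w''}\big)\\
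&-2b\sqrt s\,\re\varrho-b\re\av{\omega_1\psi w''}+\re\av{S_0rw'} .
\end{align*}
We divide by $(1+|\varrho|^2)\Sigma$ and use Lemma \ref{numbers} and (\ref{small}). As $0\le-D(u,r)\le\delta^2$, the first term lies between $0$ and $(0.31+0.034)\hat a$. As $\kappa|\av{\mu w''}|\le0.127$ and $\lambda\ge5$, the second has modulus at most $0.013\,\hat a$. The next two contribute at most $(3^{-1/2}+0.127\sqrt{1.034})\,\hat b\le0.71\,\hat b$ in modulus, and the last one at most $0.034$. Thus
$$-0.6<-0.013\,\hat a-0.71\,\hat b-0.034\le\hat S\le0.36\,\hat a+0.71\,\hat b+0.034<1 .$$
Consequently $|S_0|$ reaches its maximum at $\mu=-1$, and $S_+-2\kappa a=-\Sigma$. Since $\kappa\le\frac23\lambda$, we get $\hat a\ge\frac34(1+\hat S)\ge0.3$. Then
$$\hat a(\hat a-\hat S)\ge\tfrac3{16}(1+\hat S)(3-\hat S)\ge0.27,$$
which contradicts (\ref{cone}).

\medskip\noindent{\it Step 3: conclusion.}
Since $k\ne0$, Step 2 implies $b>0$. By (\ref{num1}) and (\ref{defN}),
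$$\delta^2N^2\le0.3\big(\tfrac{16}9+\tfrac{35}{24}\big)b^2q^2<b^2q^2 .$$
From (\ref{en}) and (\ref{testr}), $\|w\|_D^2\le-\av{Srv}\le\delta N\|v\|_D$. Hence $v\ne0$ and
\begin{equation}\label{contra}
\|w\|_D^2<bq\,\|v\|_D .
\end{equation}
On the other hand, the imaginary part of (\ref{eig}) tested with $\zeta$ reads $b\|\zeta\|^2+\av{S\zeta u}+D(v,\zeta)=0$. Together with $\|w\|_D^2\le\delta\|u\|_D$, it gives
$$bq\le\|v\|_D+N\|u\|_D\le\|v\|_D+bq\,\frac{\|u\|_D^2}{\|w\|_D^2}.$$
As $\|w\|_D^2=\|u\|_D^2+\|v\|_D^2$, this means $bq\|v\|_D\le\|w\|_D^2$, contrary to (\ref{contra}).
\epf

\subsection{Signs of the diffusion coefficients}\label{sub_signs}

For $U=(U_0,U_1,U_2)$, let $\varphi_U=U_0+U_1p_1+U_2p_2$ and $\varphi^*_U=U_0+U_1\psi_1+U_2\psi_2$, so that $\av{\varphi_U\varphi^*_{U'}}=U\cdot U'$. We define matrices $\sA,\sX,\sN$ and a map $\sG$ with values in $W$, all depending on $k$, by
\begin{equation}\label{matrices}
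\begin{aligned}
\sA U\cdot U'&=\av{(k\cdot\omega)\varphi_U\varphi^*_{U'}},&\qquad \sG U&=A^{-1}\big((k\cdot\omega)\varphi_U-\varphi_{\sA U}\big),\\
\sX U\cdot U'&=\av{(k\cdot\omega)(\sG U)\varphi^*_{U'}},&\sN U\cdot U'&=\av{(\sG U)\varphi^*_{U'}} .
\end{aligned}
\end{equation}
A perturbation $(\dot\rho,\dot\Omega)e^{ik\cdot x}$ of $(1,e_3)$ corresponds to $U=(\dot\rho,\kappa\sqrt s\,\dot\Omega_1,\kappa\sqrt s\,\dot\Omega_2)$. To first order, (\ref{defG}) gives $G=-iM\sG U$. By (\ref{defR}), the linearized corrected model is
\begin{equation}\label{linCE}
\partial_tU+i\sA U+\eps\sD U=0,\qquad\sD=\sX-\sN\sA+c_0\cK|k|^2\operatorname{diag}(0,1,1).
\end{equation}

By rotation invariance we take $k=(b,0,k_3)$ with $k_3=\kappa a$. We set $Y=k_3U_0$, $Z=bU_1$ and $n=Y(\mu-c_1)+Z([\omega_1p_1]_0-\sqrt s)$. Then
\begin{gather*}
\sA=\begin{pmatrix}c_1k_3&\sqrt s\,b&0\\ \sqrt s\,b&c_2k_3&0\\0&0&c_2k_3\end{pmatrix},\qquad\sN=-a\|r\|^2\operatorname{diag}(0,1,1),\\
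\sG U=A^{-1}n+\sum_{j=1,2}U_j\,(a\,r_j+b\,A^{-1}\zeta_j).
\end{gather*}
Hence the only non-zero entries of $\sD$ have the form
\begin{equation}\label{entries}
\begin{gathered}
\sD_{00}=\beta k_3^2,\qquad\sD_{01}=\frac{\gamma}{\kappa\sqrt s}\,bk_3,\qquad\sD_{10}=\kappa\sqrt s\,d_1bk_3,\\
\sD_{11}=d_2b^2+d_4k_3^2,\qquad\sD_{22}=d_3b^2+d_4k_3^2,
\end{gathered}
\end{equation}
with constants $d_j$.

\begin{lemma}\label{signs}
We have $d_3>0$ and $d_4>0$, and the real quadratic form
$${\mathfrak q}(Y,Z)=\beta Y^2+\Big(\frac\gamma{\kappa\sqrt s}+\kappa\sqrt s\,d_1\Big)YZ+d_2Z^2$$
is positive definite.
\end{lemma}

\pf
The term in $\cK$ is non-negative, so we may take $\cK=0$. Formulas (\ref{matrices}) give
\begin{gather*}
\kappa^2d_4=\av{Vr\psi}=\delta^2-\av{Vr^2},\qquad d_3=\av{(\zeta-\omega_1r)A^{-1}\zeta},\\
{\mathfrak q}=\|n\|_*^2-Z\av{\omega_1r_1A^{-1}n}+d_3Z^2+\kappa^{-1}\sqrt s\,\|r\|^2YZ .
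\end{gather*}
By (\ref{num2}), $V\le0.31\lambda$, so that $\kappa^2d_4\ge0.69\,\delta^2$. By (\ref{couple}) and (\ref{num1}), $\|[\omega_1r]_2\|_*\le q/4$ and $\|[\omega_1r]_0\|_*^2\le\frac38q^2$. Since $\|\zeta\|_*\ge q$, we get $d_3\ge\frac34q^2$.

For the last term of ${\mathfrak q}$, we use $\av{\omega_1^2(\mu-c_1)}=ds/d\kappa=(s_0-s)/\kappa$. It gives
$$s_0Y=\av{n\mu}+\frac{s-s_0}{\kappa\sqrt s}\,Z,\qquad|\av{n\mu}|\le\sqrt{2s}\,\|n\|_* .$$
Moreover $s\ge s_0\ge s^2$ and $\|r\|^4\le\delta^4/\lambda^2\le0.3\,q^2\delta^2\le0.36\,\kappa^2s_0q^2$. The last term of ${\mathfrak q}$ is therefore at least $-\sqrt{0.72}\,q\|n\|_*|Z|$. Altogether,
$${\mathfrak q}\ge\|n\|_*^2-1.47\,q\,\|n\|_*|Z|+\tfrac34q^2Z^2 .$$
This is positive unless $Y=Z=0$, because $1.47^2<3$.
\epf

\subsection{A symmetrizer}

We return to the unknown $f$ and to the unweighted scalar product $(\cdot,\cdot)$ on $\Sp$. Let $B(\Omega,k)$ be the operator linearized about $\rho M_\Omega$. It does not depend on $\rho$, and is obtained by rotation from $B(e_3,k)=M\cB(k,\hat K(k))M^{-1}$. Let $P_\Omega$ be the orthogonal projection of $L^2(M_\Omega^{-1}d\omega)$ onto the span of $M_\Omega$ and the components of $M_\Omega\Ob\omega$.

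\begin{lemma}\label{symm}
There are self-adjoint operators $H(\Omega,k)\ge c$ on $L^2(\Sp)$ such that:

\noindent
(i) $H$ and all its derivatives in $(\Omega,k)$ are uniformly bounded on $L^2(\Sp)$ and on $H^1(\Sp)$. The same holds for $HB+B^*H$ from $H^1(\Sp)$ to $H^{-1}(\Sp)$.

\noindent
(ii) $\displaystyle\big((HB+B^*H)f,f\big)\ge c\,\frac{|k|^2}{1+|k|^2}\|f\|_{L^2}^2+c\,\|(I-P_\Omega)f\|_{H^1}^2$.
\end{lemma}

\pf
We construct $H$ for $|k|\le2k_0$, with $k_0$ small, and for $|k|\ge k_0$. A partition of unity in $k$ then gives the result.

\medskip\noindent{\it Low frequencies.}
Let $\Omega=e_3$ and $\partial_\tau g+\cB g=0$. Let $w$ be the $L^2(M)$-orthogonal projection of $g$ on $W$, and $U=(\av g,\av{g\psi_1},\av{g\psi_2})$. Then $g=\varphi_U+w+\sum_j\av{wr_j}p_j$. Let $A_W$ be the operator of the form $D$ on $W$, and define $\sC$ by
$$\sC w\cdot U'=\av{w\,((k\cdot\omega)\varphi^*_{U'}-\varphi^*_{\sA U'})}.$$
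Since $\sA$ is symmetric, the equation becomes
\begin{align*}
\partial_\tau U&=-i\sA U-i\sC w-c_0\cK|k|^2(0,U_1,U_2)+O(|k|^2\|w\|+|k|^4|U|),\\
\partial_\tau w&=-A_W(w+i\sG U)+O(|k|\,\|w\|+|k|^2|U|),
\end{align*}
where the last remainder is measured in $L^2$. In the variables $\tilde w=w+i\sG U$ and $\tilde U=U-i\sC A_W^{-1}w$, we get
\begin{align*}
\partial_\tau\tilde U&=-i\sA\tilde U-\tilde\sD\tilde U+O(|k|^2\|\tilde w\|+|k|^3|\tilde U|),\\
\partial_\tau\tilde w&=-A_W\tilde w+O(|k|\,\|\tilde w\|+|k|^2|\tilde U|).
\end{align*}
Here $\tilde\sD=\sD+\sN\sA-\sA\sN$, because $\sC\sG=\sX-\sA\sN$. As $\sA$ and $\sN$ are real symmetric, $\tilde\sD$ and $\sD$ have the same symmetric part. By Lemma \ref{signs}, it controls
$$J=k_3^2|\tilde U_0|^2+|k|^2(|\tilde U_1|^2+|\tilde U_2|^2).$$

The missing term is recovered by a compensating function, as in Ref.~\cite{SK}. The quantity $I=\operatorname{Im}\big(\overline{\tilde U_0}\,(k_1\tilde U_1+k_2\tilde U_2)\big)$ satisfies
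$$\partial_\tau I\le-\sqrt s\,(k_1^2+k_2^2)|\tilde U_0|^2+CJ+C|k|^3(|\tilde U|^2+\|\tilde w\|^2).$$
We choose $\eta>0$ small, and then $k_0$ small. The form $|\tilde U|^2+\|\tilde w\|^2+\eta I$ is then equivalent to $\|g\|^2$, and its derivative is at most $-c(|k|^2|\tilde U|^2+\|\tilde w\|_D^2)$. This is (ii). The form is $\|g\|^2$ plus a finite rank form with a smooth kernel, polynomial in $k$. It is invariant under simultaneous rotations of $\omega$ and $k$ about $e_3$. It thus extends smoothly to all $\Omega$ by rotation, and (i) holds.

\medskip\noindent{\it Other frequencies.}
We claim that $(z+B)^{-1}:H^{-1}\to H^1$ is uniformly bounded for $\re z\ge0$ and $|k|\ge k_0$. Otherwise, there are $z_n$, $k_n$ and $g_n$ with $\|g_n\|_{H^1}=1$ and $(z_n+\cB(k_n,\hat K(k_n)))g_n\to0$ in $H^{-1}$. Testing with $g_n$ gives $\|g_n\|_D^2\le C\|g_n\|^2+o(1)$, so a subsequence converges in $L^2$ to some $g\ne0$. If $(z_n,k_n)$ has a bounded subsequence, this contradicts Proposition \ref{spectral}. If not, we divide the equation by $|z_n|+|k_n|$ and obtain $(z'+ik'\cdot\omega)g=0$ with $(z',k')\ne0$. Then $g=0$, again a contradiction.

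By the Paley-Wiener theorem, the solution operator of $\partial_\tau+B^*$ with zero initial data is uniformly bounded from $L^2({\mathbb R}_+;H^{-1})$ to $L^2({\mathbb R}_+;H^1)$. Let $\chi_j(\tau)=e^{-\tau B^*}\omega_j$ for $j=0,\dots,3$, where $\omega_0=1$. The usual energy estimate, in which $ik\cdot\omega$ drops out, bounds $\chi_j$ in $L^2(0,1;H^1)$. After a cut-off in time, we deduce a uniform bound in $L^2({\mathbb R}_+;H^1)$. All derivatives of $B^*$ of positive order in $(\Omega,k)$ are uniformly bounded from $H^1$ to $H^{-1}$. By induction, all derivatives of $\chi_j$ are bounded in $L^2({\mathbb R}_+;H^1)$ as well. We set
$$(Hf,f)=\int\frac{|f|^2}{M_\Omega}\,d\omega+C_1\sum_{j=0}^3\int_0^\infty|(f,\chi_j(\tau))|^2\,d\tau .$$
Then
$$\big((HB+B^*H)f,f\big)=2\re(Bf,f/M_\Omega)+C_1(|\rho_f|^2+|j_f|^2).$$
The transport term is absent from the right-hand side, which proves (i). By (\ref{defB}), the first term is at least $\int M_\Omega|\nabla_\omega(f/M_\Omega)|^2d\omega-C|j_f|^2$. For $C_1$ large, the sum is at least $c\|f\|_{H^1}^2$, which proves (ii).
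\epf

\section{Justification of the Chapman-Enskog expansion}\label{sec_CE}

\subsection{Solvability of the corrected model}

We prove Theorem \ref{main} (i). In this subsection we set
$$u=\ln\rho,\quad Y=\Omega\cdot\nabla u,\quad Z=\nabla\cdot\Omega,\quad\Theta=\Omega\cdot(\nabla\times\Omega),\quad X=(\Omega\cdot\nabla)\Omega .$$
The second order part of $R_2$ is determined by its linearization about constant states. By (\ref{R1}) and (\ref{entries}), model (\ref{CE}) therefore reads
\begin{align*}
\partial_tu+c_1(Y+Z)&=\eps\,(\Omega\cdot\nabla+Y+Z)(\beta Y+\gamma Z),\\
\partial_t\Omega+c_2X+\kappa^{-1}\Ob\nabla u&=\eps\,\Ob\big[\nabla(d_1Y+d_2Z)+d_3\,\Omega\times\nabla\Theta\\
&\hspace{4cm}+d_4(\Omega\cdot\nabla)X+{\mathcal Q}\big],
\end{align*}
where ${\mathcal Q}$ is quadratic in $(\nabla u,\nabla\Omega)$. For an integer $n\ge4$, let
$$E_n=\sum_{|\alpha|\le n}\big(\|\partial^\alpha u\|_{L^2}^2+\kappa c_1\|\partial^\alpha\Omega\|_{L^2}^2\big),\qquad J_n=\|Y\|_{H^n}^2+\|\nabla\Omega\|_{H^n}^2 .$$

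\begin{lemma}\label{apriori}
Smooth solutions satisfy $E_n'+c\,\eps J_n\le CE_n$ for $0\le\eps\le1$, where $c$ and $C$ depend on the solution only through a bound for $\|(u,\Omega)\|_{W^{2,\infty}}$.
\end{lemma}

\pf
We apply $\partial^\alpha$, test with $(\partial^\alpha u,\kappa c_1\partial^\alpha\Omega)$, and use Moser's product and commutator inequalities. Differentiating $|\Omega|^2=1$ gives $\|\Omega\cdot\partial^\alpha\Omega\|_{H^1}\le CE_n^{1/2}$. Hence, up to $O(E_n^{1/2})$ in $L^2$, the four functions
$$\Omega\cdot\nabla\partial^\alpha u,\quad\nabla\cdot(\Ob\partial^\alpha\Omega),\quad\nabla\cdot(\partial^\alpha\Omega\times\Omega),\quad(\Omega\cdot\nabla)(\Ob\partial^\alpha\Omega)$$
equal $\partial^\alpha Y$, $\partial^\alpha Z$, $\partial^\alpha\Theta$ and $\partial^\alpha X$ respectively. In particular, the top order terms coming from the left-hand sides cancel after integration by parts, leaving $O(E_n)$.

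On the right-hand sides, the second order terms are first order operators with coefficients depending on $\Omega$, applied to $Y,Z,\Theta,X$. Their commutators with $\partial^\alpha$ are $O(J_n^{1/2}+E_n^{1/2})$ in $L^2$. So is $\partial^\alpha((Y+Z)(\beta Y+\gamma Z))$. For ${\mathcal Q}$, we use $\|\Ob{\mathcal Q}\|_{H^{n-1}}\le CE_n^{1/2}$ and, if $\alpha\neq0$, move one derivative onto $\partial^\alpha\Omega$. Integrating the principal terms by parts, we find that the right-hand sides contribute
$$-\eps\int\big({\mathfrak q}(\partial^\alpha Y,\kappa\sqrt s\,\partial^\alpha Z)+\kappa c_1d_3|\partial^\alpha\Theta|^2+\kappa c_1d_4|\partial^\alpha X|^2\big)\,dx$$
up to $\eps\,O(E_n^{1/2}J_n^{1/2}+E_n)$. Finally, $\nabla\times\Omega=\Theta\Omega+\Omega\times X$, so the div-curl identity gives $J_n\le C\|(Y,Z,\Theta,X)\|_{H^n}^2+CE_n$. Lemma \ref{signs} ends the proof.
\epf

We now add $\eta\Delta u$ and $\eta(\Delta\Omega+|\nabla\Omega|^2\Omega)$ to the two equations, with $0<\eta\le\eps$. By Lemma \ref{signs}, this is a strongly parabolic quasilinear system for maps into ${\mathbb R}\times\Sp$. It has a local smooth solution, which persists while its Sobolev norms are bounded (see Ref.~\cite{Taylor}, chapter 15). The estimate of Lemma \ref{apriori} holds uniformly in $\eta$, since the added Laplacian absorbs the added quadratic term.

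As long as this solution is within distance $1$ of the inviscid one in $W^{2,\infty}$, all the $E_n$ are uniformly bounded. It then solves the inviscid model up to a source $O(\eps)$, with data which differ by $O(\eps)$. The $L^2$ estimate with weights $(1,\kappa c_1)$ shows that the two solutions differ by $O(\eps)$ in $L^2$. By interpolation they differ by $o(1)$ in $W^{2,\infty}$. For small $\eps$, the solution thus exists on $[0,T]$ with uniform bounds, and we let $\eta\to0$ by compactness. Time derivatives are bounded through the equations. Uniqueness follows from the computation of Lemma \ref{apriori}, performed in $L^2$ on the difference of two smooth solutions.

\subsection{Construction of an approximate solution}

We omit the exponent $\eps$ on $(\rho^\eps,\Omega^\eps)$ and set
$$f^o=\rho M_\Omega+\eps G+\eps^2G_2 .$$
Since $G,G_2\in\Phi_\Omega$, we have $\rho_{f^o}=\rho$, $\Omega_{f^o}=\Omega$ and $Q(f^o)=\eps L_\Omega G+\eps^2L_\Omega G_2$. Moreover,
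$$\partial_t(\rho M_\Omega)=\partial_t^0(\rho M_\Omega)+\eps M_\Omega(R_1+\kappa\,\omega\cdot R_2),\qquad\partial_tG=\partial_t^0G+O(\eps).$$
By (\ref{defG}) and (\ref{defR}), $f^o$ solves (\ref{kin}) up to $O(\eps^2)$ in every $C^n$ norm.

The initial layer is described, in the variable $\tau=t/\eps$, by
\begin{equation}\label{inner}
\partial_\tau\ff=Q(\ff),\qquad\partial_\tau\ff_1=Q'(\ff)\ff_1-\omega\cdot\nabla\ff,
\end{equation}
with data $f_{in}$ and $f^1_{in}$.

\begin{lemma}\label{layer}
Problem (\ref{inner}) has a global smooth solution, with $|j_\ff|\ge c$. There are smooth fields $\rho_0,\Omega_0,\rho_1$ and $\Omega_1\perp\Omega_0$ such that
$$\ff^\infty=\rho_0M_{\Omega_0},\qquad\ff_1^\infty=G[\rho_0,\Omega_0]+\tau\,\partial_t^0\ff^\infty+M_{\Omega_0}(\rho_1+\kappa\rho_0\,\omega\cdot\Omega_1)$$
also solve (\ref{inner}), and $\ff-\ff^\infty$, $\ff_1-\ff_1^\infty$ decay exponentially in every $C^n(\To\times\Sp)$.
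\end{lemma}

\pf
The density $\rho_0=\rho_{f_{in}}>0$ is conserved, $\ff\ge0$, and
$$\partial_\tau|j_\ff|=-2|j_\ff|+\kappa\int\big(1-(\omega\cdot\Omega_\ff)^2\big)\ff\,d\omega\ge-2|j_\ff| .$$
So the flux does not vanish, and $\ff$ is global and smooth. As the drift is bounded with all its $\omega$-derivatives, $\ff$ is uniformly bounded in every $C^n(\Sp)$.

We next follow the entropy argument of Ref.~\cite{FKM}. The relative entropy
$${\mathcal H}=\int\ff\ln\frac{\ff}{\rho_0M_{\Omega_\ff}}\,d\omega=\int\ff\ln\ff\,d\omega-\kappa|j_\ff|+\mbox{constant}$$
satisfies $\partial_\tau{\mathcal H}=-\int\ff\,|\nabla_\omega\ln(\ff/M_{\Omega_\ff})|^2d\omega\le-c{\mathcal H}$. Here we use the logarithmic Sobolev inequality for $M_\Omega$, which holds because this density is bounded above and below. By Pinsker's inequality and interpolation, $\ff-\rho_0M_{\Omega_\ff}$, and thus $\partial_\tau\ff$, decay exponentially in every $C^n(\Sp)$, uniformly in $x$. Hence $|j_\ff|\ge c$, and $\ff$ converges exponentially to some $\ff^\infty=\rho_0M_{\Omega_0}$.

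The analytic semigroup generated by $Q'(\ff^\infty)=-B(\Omega_0,0)$ converges exponentially to a projection on its kernel. Indeed, for $k=0$ the variables of Lemma \ref{symm} satisfy $\partial_\tau U=0$ and $\partial_\tau w=-A_Ww$. The difference $Q'(\ff)-Q'(\ff^\infty)$ is of first order in $\omega$ and decays exponentially. By Duhamel's formula, the propagator of $Q'(\ff)$ is uniformly bounded in every $H^n(\Sp)$. Moreover, a solution with an exponentially decaying source converges exponentially to an element of the kernel, and its time derivative decays exponentially.

It follows by induction that the $x$-derivatives of $\ff$ grow at most polynomially in $\tau$. By interpolation, $\partial_\tau\ff$ decays exponentially in every $C^n(\To\times\Sp)$, and $\Omega_0$ is smooth.

Let $G_0=G[\rho_0,\Omega_0]$ and $\Psi=\partial_t^0\ff^\infty$. We have $Q'(\ff^\infty)\Psi=0$ and $Q'(\ff^\infty)G_0=\Psi+\omega\cdot\nabla\ff^\infty$. Thus $z=\ff_1-G_0-\tau\Psi$ solves
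$$\partial_\tau z=Q'(\ff)z+\big(Q'(\ff)-Q'(\ff^\infty)\big)(G_0+\tau\Psi)-\omega\cdot\nabla(\ff-\ff^\infty).$$
The source decays exponentially. By the same arguments, $z$ converges exponentially in every $C^n$ to an element of the kernel, which we write $M_{\Omega_0}(\rho_1+\kappa\rho_0\,\omega\cdot\Omega_1)$.
\epf

The approximate solution is
$$f^a=f^o+(\ff-\ff^\infty)+\eps(\ff_1-\ff_1^\infty).$$
The choice of data in Theorem \ref{main} (i) gives $f^o=\ff^\infty+\eps\ff_1^\infty+O(\eps^2(1+\tau)^2)$. Hence $f^a(0)=f_{in}+\eps f^1_{in}+O(\eps^2)$. Since $f^a$ is close to $\ff$ for bounded $\tau$ and to $\rho M_\Omega$ for large $\tau$, both $|j_{f^a}|$ and $|K_\eps*j_{f^a}|$ are bounded below. Furthermore,
$$Q_\eps(f^a)-Q_\eps(f^o)=Q(\ff)+\eps\big(Q'(\ff)\ff_1-Q'(\ff^\infty)\ff_1^\infty\big)+O(\eps^2e^{-c\tau}).$$
For $\tau\le\eps^{-1/2}$ this is Taylor's formula; the remainder carries the exponential factor because both sides vanish with the layer terms. For $\tau\ge\eps^{-1/2}$ each side is $O(\eps^2e^{-c\tau})$, with a smaller $c$. By (\ref{inner}), the residual ${\mathcal R}=(\partial_t+\omega\cdot\nabla)f^a-\eps^{-1}Q_\eps(f^a)$ is $O(\eps^2+\eps e^{-ct/\eps})$ with its derivatives. Therefore
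\begin{equation}\label{residual}
\int_0^T\|{\mathcal R}\|_\eps\,dt\le C\eps^2 .
\end{equation}
For prepared data, $\ff=\ff^\infty$ and $\ff_1=G_0+\tau\Psi$, so that $\rho_1=0$, $\Omega_1=0$ and $f^a=f^o$.

\subsection{Estimate of the remainder}

For fixed $\eps$, the nonlinear term of (\ref{kin}) is locally Lipschitz from $H^2_xL^2_\omega$ to $H^2_xH^{-1}_\omega$ where $K_\eps*j_f$ does not vanish. The contraction principle gives a unique local solution. It persists as long as its norm is bounded and $|K_\eps*j_f|$ is bounded below. We set $\varphi=f^\eps-f^a$ and work on the maximal interval where
\begin{equation}\label{boot}
\|\varphi\|_\eps\le\eps^{7/4}.
\end{equation}
There $\|\varphi\|_{L^\infty_xL^2_\omega}\le C\eps^{-3/2}\|\varphi\|_\eps\le C\eps^{1/4}$, so the fluxes stay away from zero. We have
\begin{equation}\label{rem}
\partial_t\varphi+\eps^{-1}B(\Omega(t,x),-i\eps\nabla)\varphi=\eps^{-1}\nabla_\omega\cdot\big({\mathcal L}\varphi+{\mathcal N}(\varphi)\big)-{\mathcal R}.
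\end{equation}
The linear operator ${\mathcal L}$ accounts for the difference between the linearizations about $f^a$ and about the frozen equilibrium. It satisfies $\|{\mathcal L}\varphi\|_\eps\le C(\eps+e^{-c\tau})\|\varphi\|_\eps$. The term ${\mathcal N}$ is a smooth function of $x$ and $\Xi=(\varphi,K_\eps*j_\varphi)$ which vanishes to second order at $\Xi=0$.

We use the semiclassical Weyl quantization $\operatorname{Op}$, with parameter $\eps$, for symbols which are periodic in $x$, take values in bounded operators between Hilbert spaces, and have bounded derivatives of all orders. We need the following facts (Ref.~\cite{Zworski}, chapters 4 and 5, and Ref.~\cite{Hormander}, section 18.6, for operator values). Such operators are uniformly bounded on $L^2$. We have $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(ab)+O(\eps)$. The left quantization differs from $\operatorname{Op}$ by $O(\eps)$. Finally, $a\ge0$ implies $\operatorname{Op}(a)\ge-C\eps$, which is the sharp G\aa rding inequality.

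With $H=H(\Omega(t,x),k)$ and $\varphi_\alpha=(\eps\partial_x)^\alpha\varphi$, let
\begin{gather*}
E=\sum_{|\alpha|\le2}\big(\operatorname{Op}(H)\varphi_\alpha,\varphi_\alpha\big),\\
\cD=\sum_{1\le|\alpha|\le2}\|\varphi_\alpha\|_{L^2}^2+\sum_{|\alpha|\le2}\|(I-P_\Omega)\varphi_\alpha\|^2_{L^2_xH^1_\omega}+\eps^2E .
\end{gather*}
For small $\eps$, $E$ is equivalent to $\|\varphi\|_\eps^2$. Also $\sum_\alpha\|\varphi_\alpha\|^2_{L^2_xH^1_\omega}\le C(E+\cD)$.

The symbol $B-ik\cdot\omega$ belongs to the above class, with values in operators from $H^1_\omega$ to $H^{-1}_\omega$. The symbol $ik\cdot\omega$ is linear in $k$, so its composition with $H$ has a single correction term, of size $\eps\nabla_xH$. Thus, writing ${\mathbf B}=B(\Omega,-i\eps\nabla)$,
$$\operatorname{Op}(H){\mathbf B}+{\mathbf B}^*\operatorname{Op}(H)=\operatorname{Op}(HB+B^*H)+O(\eps)$$
from $L^2_xH^1_\omega$ to $L^2_xH^{-1}_\omega$. The commutator of $(\eps\partial_x)^\alpha$ with $\eps^{-1}{\mathbf B}$, applied to $\varphi$, is $O(\|\varphi\|_\eps)$ in $L^2_xH^{-1}_\omega$. The symbol $\partial_tH$ is bounded. Lemma \ref{symm} and the sharp G\aa rding inequality now give
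\begin{multline}\label{energy}
E'+\frac c\eps\cD\le C(E+\cD)+C\|{\mathcal R}\|_\eps E^{1/2}\\
+\frac C\eps\big((\eps+e^{-c\tau})E^{1/2}+\|{\mathcal N}\|_\eps\big)\big(E^{1/2}+\cD^{1/2}\big).
\end{multline}
This computation is justified by mollification in $x$.

It remains to bound ${\mathcal N}$. Pointwise in $x$, its scaled derivatives of order at most two are bounded in $L^2_\omega$ by $C(|\Xi|^2+|\eps\nabla\Xi|^2+|\Xi|\,|\eps^2\nabla^2\Xi|)$. On $\To$ we have $\|y\|_{L^4}^2\le C\|y\|_{L^2}^{1/2}\|y\|_{H^1}^{3/2}$ and $\|y\|_{L^\infty}^2\le C\|y\|_{H^1}\|y\|_{H^2}$. Therefore
$$\|{\mathcal N}\|_\eps\le C\eps^{-3/2}E^{1/4}\min(E,\cD)^{3/4}.$$
For any $\eta>0$, it follows that
$$\|{\mathcal N}\|_\eps\big(E^{1/2}+\cD^{1/2}\big)\le\big(\eta+C\eps^{-3/2}E^{1/2}\big)\cD+C_\eta\,\eps^{-6}E^3 .$$
Under (\ref{boot}), $\eps^{-3/2}E^{1/2}\le C\eps^{1/4}$ and $\eps^{-7}E^2\le C$. All the terms in $\cD$ on the right of (\ref{energy}) can thus be absorbed, and
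$$E'\le C\big(1+\eps^{-1}e^{-ct/\eps}\big)E+C\|{\mathcal R}\|_\eps E^{1/2}.$$
The coefficient of $E$ has a uniformly bounded integral, and $E(0)\le C\eps^4$. By (\ref{residual}) and Gronwall's lemma, $\|\varphi\|_\eps\le C\eps^2$. This improves (\ref{boot}), so the solution and the bound extend to $[0,T]$.

Finally, $f^a-f^o=O(e^{-ct/\eps})$, $\rho_{f^o}=\rho$ and $|\Omega_{f^\eps}-\Omega|\le2|j_{f^\eps}-j_{f^o}|/|j_{f^o}|$. This gives (\ref{estimate}) and completes the proof of Theorem \ref{main}.
\epf

\section{An angle-dependent frequency}\label{sec_counter}

We prove Theorem \ref{counter}. Let $\nu=\kappa\nu_0$ with $\nu_0=1+100\mu^6$. We take $k=be_1$ and consider perturbations which are even in $\omega_2$. Let $p=\omega_1/\|\omega_1\|$ and $\tilde\nu=\nu_0/\av{\nu_0p^2}$. Then $\Pi g=\av{gp}\tilde\nu p$, and the operator (\ref{defB}) extends continuously to $\kappa=0$.

At $\kappa=0$, we have $A=-\Delta_\omega$, $p=\sqrt3\,\omega_1$, $Ap=2p$ and $A(p^2-1)=6(p^2-1)$. The relevant number is
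$$\theta=\av{(p^2-1)\tilde\nu p^2}=\frac{\int_0^1\nu_0\,(1-\mu^2)(5-9\mu^2)\,d\mu}{4\int_0^1\nu_0\,(1-\mu^2)\,d\mu}.$$
It is negative, because the numerator equals $\frac{32}{15}-\frac{1600}{693}$.

\subsection{Ill-posedness of the linearized corrected model}

Let $\varphi_U=U_0+U_1\tilde\nu p$ and $\varphi_U^*=U_0+U_1\psi$, where $\psi=c_0A^{-1}p$ is now normalized by $\av{\tilde\nu p\psi}=1$. Formulas (\ref{matrices}) and (\ref{linCE}) remain valid for the two components $(U_0,U_1)$. By (\ref{R1}), $\sD_{00}=0$. At $\kappa=\cK=0$, we have $\psi=p$ and $\sN=0$, so that
$$\sD_{11}=\frac{b^2}3\av{(p^2-1)A^{-1}(\tilde\nu p^2-1)}=\frac\theta{18}\,b^2 .$$
By continuity, $\operatorname{Tr}\sD\le-cb^2$ for small $\kappa$ and $\cK$. Since $\sA$ is real, $-i\sA-\eps\sD$ has an eigenvalue with real part at least $c\,\eps b^2/2$. This proves (i).

\subsection{Failure of the hydrodynamic limit}

At $\kappa=0$, the operator $\cB(0,1)$ has kernel $\operatorname{Span}\{1,\tilde\nu p\}$, with dual basis $\{1,p\}$. It equals $-\Delta_\omega$ on the complementary space $\{1,p\}^\perp$. The reduction of $\omega_1$ to the kernel has the simple eigenvalues $\pm1/\sqrt3$. For the sign $+$, its right and left eigenvectors are $1+\tilde\nu p$ and $1+p$. Second order perturbation theory (Ref.~\cite{Kato}, chapters II and VII) shows that $\cB(be_1,1)$ has the eigenvalue
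\begin{multline*}
\frac{ib}{\sqrt3}+\frac{b^2}6\big\langle(p^2-1)\,A^{-1}\big((p-1)(1+\tilde\nu p)\big)\big\rangle+O(b^3)\\
=\frac{ib}{\sqrt3}+\frac\theta{36}\,b^2+O(b^3).
\end{multline*}
We fix $b>0$ for which its real part is negative. Since $0\le1-\hat K(be_1)\le\cK b^2$, the operator $\cB(be_1,\hat K(be_1))$ still has such an eigenvalue for small $\kappa$ and $\cK$.

We pass to the nonlinear equation by the method of Guo and Strauss \cite{GS}. We look for $f=M(1+g)$, where $g$ is even in $\omega_2$ and depends on $\tau=t/\eps$, on $\omega$, and $2\pi/b$-periodically on $y=x_1/\eps$. The equation for $g$ does not contain $\eps$. Its linear part acts on $e^{inby}$ through $\cB_n=\cB(nbe_1,\hat K(nbe_1))$.

Since $K$ has a density, $\hat K(nbe_1)\to0$. As $|D(\Pi g,g)|\le C\|g\|_D^2$, the semigroup $e^{-\tau\cB_n}$ is a contraction for large $|n|$. The finitely many other semigroups are analytic and compact. There is thus a largest growth rate $\Gamma>0$. It is reached for some $n\ne0$, because for small $\kappa$ the spectrum of $\cB_0$ consists of $0$ and of points with positive real part. The full semigroup is $O(e^{5\Gamma\tau/4})$ on $H^2_yL^2_\omega$.

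Let $g_L$ be the real part of an eigenmode with growth rate $\Gamma$. This eigenmode is not annihilated by $\Pi$, since otherwise it could not grow. Hence $\|\av{\omega_1g_L}\|_{L^2_y}=c\,e^{\Gamma\tau}$ with $c>0$. Let $g$ be the solution with datum $\eta g_L(0)$. The nonlinear term is $O(\|g\|^2_{H^2_yL^2_\omega})$ in $H^2_yH^{-1}_\omega$. We apply the energy estimate on unit time intervals and the semigroup bound afterwards. As long as $g$ is small, this gives
$$\|(g-\eta g_L)(\tau)\|^2_{H^2_yL^2_\omega}\le C\int_0^\tau e^{3\Gamma(\tau-\tau')}\|g(\tau')\|^4_{H^2_yL^2_\omega}\,d\tau' .$$
By a continuity argument, $\|g-\eta g_L\|_{H^2_yL^2_\omega}\le C\eta^2e^{2\Gamma\tau}$ as long as $\eta e^{\Gamma\tau}\le\eta_0$, for a small $\eta_0$ independent of $\eta$. When $\eta e^{\Gamma\tau}=\eta_0$, the first component of $j_f$, and hence that of $\Omega_f$, has $L^2_y$ norm at least $c\eta_0$.

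We take $\eps=b/j$ with $j$ a large integer, so that $f$ is periodic on $\To$, and $\eta=e^{-1/\sqrt\eps}$. The data are positive and converge to $M$ in every $C^n$ faster than any power of $\eps$. The above time is $t_\eps=\eps\Gamma^{-1}\ln(\eta_0/\eta)=O(\sqrt\eps)$. This proves (ii).
\epf

\section{Conclusion}

For a constant alignment frequency and any noise level, the corrected model of Degond and Yang is well posed uniformly in $\eps$ and is a second order approximation of the kinetic Vicsek model. For general frequencies the positivity of $\beta$ is not enough: sound waves travelling across the flock may be amplified, and even the leading order limit then fails. We have not characterized all the frequencies for which the limit holds. Our proof also does not cover dimension two, where the explicit bounds of section \ref{sec_lin} would have to be replaced, nor times beyond the formation of singularities in the inviscid model.

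\end{document}
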